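\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\END}{END}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
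\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\hd}{\mathbin{\nabla}}

\begin{document}

\title[Prime spectra of categories of KLR modules]
{Prime Spectra of Categories of KLR Modules and of Their Derived Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the prime ideals of the monoidal category $\cC_w$ of KLR modules which categorifies a quantum Schubert cell algebra, and the prime ideals of its bounded derived category. Both spectra are the Bruhat interval below $w$, for every symmetrizable Kac--Moody algebra and every base field. The Serre quotients by the prime ideals categorify quantized closures of open Richardson varieties; Vashaw and Yakimov had constructed these quotients in symmetric type and characteristic $0$. We also prove that every thick ideal of $D^b(\cC_w)$ agrees, up to nilpotence, with one that comes from a Serre ideal of $\cC_w$.
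\end{abstract}
\maketitle

\section{Introduction}
\subsection{Richardson varieties and Serre quotients}
Let $\g$ be a symmetrizable Kac--Moody algebra and $w$ an element of its Weyl group $W$. The quantum Schubert cell algebra $U_q^-[w]$ is categorified by a monoidal category $(\cC_w,\circ)$ of modules over the Khovanov--Lauda--Rouquier (KLR) algebras \cite{KKKO,KKOP1}. Its homogeneous prime ideals $I_w(u)$ are indexed by the Bruhat interval $W^{\le w}$ \cite{MC,Y1,LY}. The factor $U_q^-[w]/I_w(u)$ quantizes the closure of the open Richardson variety $R_{u,w}$ in the Schubert cell of $w$.

Vashaw and Yakimov \cite{VY} defined the prime spectrum $\Spec$ of an abelian 2-category. Their main application lifts $I_w(u)$ to a Serre completely prime ideal of $\cC_w$. The proof identifies the simple modules with the upper global basis, so it requires $\g$ to be symmetric and the base field to have characteristic $0$. The symmetrizable case is raised at the end of their paper, and $\Spec(\cC_w)$ is not computed there.

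\subsection{The abelian and the triangulated spectrum of $\cC_w$}
We remove both hypotheses, show that the resulting list of primes is complete, and show that no further primes appear in the derived category. For a Serre ideal $\cS$, let $D(\cS)\subseteq D^b(\cC_w)$ consist of the complexes with cohomology in $\cS$. Let $\Spc$ denote the noncommutative Balmer spectrum \cite{Bal,NVY}. Put $\cA:=\mathbb Z[q^{\pm1}]$, and write $U^-_\cA[w]^\vee$ for the dual integral form of $U_q^-[w]$.

\begin{maintheorem}
Let $\g$ be any symmetrizable Kac--Moody algebra, $\kk$ any field, and $w\in W$. For every choice of the polynomials defining the KLR algebras over $\kk$, the following hold.
\begin{enumerate}
\item For $u\le w$, the ideal $I_w(u)$ is spanned by classes of simple modules. These modules generate a Serre completely prime ideal $\cI_w(u)$ of $\cC_w$, and
\[
K_0(\cC_w/\cI_w(u))\cong U^-_\cA[w]^\vee/\big(I_w(u)\cap U^-_\cA[w]^\vee\big).
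\]
\item The map $u\mapsto\cI_w(u)$ is an isomorphism of posets $W^{\le w}\to\Spec(\cC_w)$.
\item The map $u\mapsto D(\cI_w(u))$ is an isomorphism of posets $W^{\le w}\to\Spc D^b(\cC_w)$. All of these primes are completely prime.
\item For every thick ideal $\bJ$ of $D^b(\cC_w)$ there is an $m$ such that $M_1\circ\cdots\circ M_m\in\bJ$ whenever each $M_j$ is a subquotient of a cohomology module of an object of $\bJ$.
\end{enumerate}
\end{maintheorem}

Parts (3) and (4) are the main content. They cannot be read off from the Grothendieck ring, and their analogs fail for other monoidal categories. For instance, the representations of $\mathbb Z/p$ in characteristic $p$ have no nonzero proper Serre ideal, yet the perfect complexes form a prime ideal of the derived category. One cannot take $m=1$ in (4), see Example \ref{ex}. For $\g$ of finite type and $w$ the longest element, the theorem applies to the category of all finite dimensional graded KLR modules.

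\subsection{Earlier work and the method of proof}
Kashiwara, Kim, Oh and Park categorified open Richardson varieties by localizations of subcategories $\cC_{w,u}\subseteq\cC_w$ \cite{KKOP1,KKOP2}. In \cite{KKOP3} they obtained these also as localizations of $\cC_w$ and proved their rigidity. That work allows all symmetrizable types and provides a localized counterpart of (1). Our proof of (1) is independent of it and replaces the theorem of Kashiwara used in \cite{VY} by a fullness statement for 2-representations. Cluster structures on $\cC_{w,u}$ are studied in \cite{Bi,KKOP5}. We know of no earlier computation of the spectra in (2) and (3).

Part (2) follows from (1), the ring theoretic classification, and the observation that prime ideals of abelian 2-categories are always Serre. Parts (3) and (4) are proved together by induction on the length of $w$. We view $\cC_w$ as a skew polynomial extension of $\cC_{s_iw}$, using the reflection functors of \cite{KKOP4,Mu}. We then lift two ring theoretic methods to complexes: the contraction of primes of Goodearl--Letzter \cite{GL} and the deletion of derivations of Cauchon \cite{Ca}. On simple modules, our lift of the latter is closely related to the operators $\mathcal K_i$ of \cite{KKOP5}, where the two cases $s_iu>u$ and $s_iu<u$ also occur.

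\section{Thick ideals of abelian and derived categories}
This section compares thick ideals with Serre ideals, first in an abelian 2-category and then in a bounded derived category.

\subsection{Semiprime ideals are Serre}
In \cite{VY}, a thick ideal of an abelian 2-category is closed under kernels, cokernels, extensions, and composition with arbitrary 1-morphisms. It is Serre if it is also closed under subobjects and quotients. A semiprime thick ideal contains $c$ as soon as it contains all compositions $ctc$ \cite[\S1.2]{VY}.

\begin{proposition}\label{semiprime}
Every semiprime thick ideal $\mathcal Q$ of an abelian 2-category, or of an abelian monoidal category with biexact product, is Serre.
\end{proposition}
\begin{proof}
Let $0\to k\to f\to c\to0$ be exact with $f\in\mathcal Q$. Whenever $ctc$ is defined, the composite $ftk\twoheadrightarrow ctk\hookrightarrow ctf$ has cokernel $ctc$. Its source and target are in $\mathcal Q$, so $ctc\in\mathcal Q$. Hence $c\in\mathcal Q$, and then $k\in\mathcal Q$.
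\end{proof}

\subsection{Ideals of derived categories}\label{derived}
Let $(\cD,\circ)$ be an abelian monoidal category with biexact product whose objects have finite length. A \emph{thick ideal} of $D^b(\cD)$ is a full triangulated subcategory closed under direct summands and under products with arbitrary objects. A proper thick ideal $\bP$ is \emph{prime} if $X\circ D^b(\cD)\circ Y\subseteq\bP$ implies $X\in\bP$ or $Y\in\bP$. Equivalently, $\bP$ contains one of two thick ideals whenever it contains their product. If a thick ideal avoids all powers of an object, then it lies in a prime with the same property. See \cite[\S3.2]{NVY} for these facts.

For a Serre ideal $\cS$, the category $D(\cS)$ is the thick subcategory generated by the simple objects of $\cS$. By the K\"unneth formula $H^n(X\circ Y)\cong\bigoplus_{a+b=n}H^a(X)\circ H^b(Y)$, it is a thick ideal, and it is completely prime if $\cS$ is.

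To a thick ideal $\bJ$ we attach two Serre ideals of $\cD$:
\begin{itemize}
\item $\bJ_-$ is the largest Serre ideal contained in $\bJ$;
\item $\bJ_+$ is the Serre subcategory generated by the cohomology of the objects of $\bJ$.
\end{itemize}
Thus $D(\bJ_-)\subseteq\bJ\subseteq D(\bJ_+)$. If $\bJ$ is prime, then so is $\bJ_-$.

\section{KLR algebras and quantum Schubert cell algebras}
Here we fix notation and state the known results that are needed in Section \ref{Rich}.

\subsection{The categories $\cC$ and $\cC_w$}
We follow \cite[\S1]{KKOP1}. Let $\al_i$ and $h_i$ be the simple roots and coroots of $\g$, let $Q_+=-Q_-$ be the positive root lattice, and let $P_+$ be the set of dominant integral weights. Let $R(\be)$, $\be\in Q_+$, be the KLR algebras over $\kk$, and let $\cC$ be the direct sum of their categories of finite dimensional graded modules. The convolution product $\circ$ is biexact. We write $M^n$ for convolution powers and usually omit grading shifts, since all ideals are closed under them. The symbol $\doteq$ means equality up to a power of $q$. Put $K(-):=K_0(-)\otimes_\cA\mathbb Q(q)$.

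By \cite{KL1,KL2,R}, the indecomposable projective modules give a basis $\mathbf B$ of $U_q^-(\g)$, and $K(\cC)$ is the graded dual of $U_q^-(\g)$ via
\[
[M](f_{i_1}\cdots f_{i_n})=\dim_q e(i_1,\dots,i_n)M.
\]
Kashiwara's form identifies this dual with $U_q^-(\g)$. At $q=1$, the product of $K_0(\cC)$ is dual to the coproduct of $U(\mathfrak n_-)$. In particular,
\begin{equation}\label{comm}
\text{$M\circ N$ and $N\circ M$ have the same composition factors up to shifts.}
\end{equation}
The category $\cC_w$ consists of the $R(\be)$-modules $M$ such that $e(\gamma,\be-\gamma)M\ne0$ implies $\gamma\in wQ_-$, and their direct sums. It is a monoidal Serre subcategory of $\cC$, and $K_0(\cC_w)=U^-_\cA[w]^\vee$ \cite[Theorem 2.20]{KKOP1}.

\subsection{Cyclotomic quotients}\label{cyclo}
For $\la\in P_+$, let $V(\la)$ be the irreducible module of highest weight $\la$ and $V(\la)^\circ$ its restricted dual. Let $R^\la(\be)$ be the cyclotomic quotient of $R(\be)$, with the relation imposed on the last strand. Let $\cV_\nu$ be the category of finitely generated graded projective $R^\la(\la-\nu)$-modules.

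The Kac--Moody 2-category $\cU$ acts on $\bigoplus_\nu\cV_\nu$ by the functors $\sF_i$, $\sE_i$ of induction and restriction along the first strand, and this action categorifies $V(\la)$ \cite{KK,R,We,Br}. The simple $R^\la$-modules give the basis of $V(\la)^\circ$ dual to the basis of indecomposable projectives. For $\mu\in W\la$, the algebra $R^\la(\la-\mu)$ is a matrix algebra over $\kk$. Its simple module $M_\mu$ gives the extremal vector $v_\mu\in V(\la)$ and the dual vector $\xi_\mu\in V(\la)^\circ$.

Let $\sF^\gamma$ and $\sE^\gamma$ be the direct sums of all monomials of weight $\gamma\in Q_+$ in the $\sF_i$ and in the $\sE_i$. We use three properties of $\cU$.
\begin{enumerate}
\item[(U1)] All 1-morphisms have adjoints, and $\sE_i\sF_j1_\nu$ is a retract of a direct sum of shifts of $\sF_j\sE_i1_\nu$ and $1_\nu$ \cite{R,KL3}.
\item[(U2)] If $n=-\langle h_i,\nu\rangle\ge0$, then $1_\nu$ is a retract of $\sF_i^{(n)}\sE_i^{(n)}1_\nu$ \cite[\S5]{KLMS}.
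\item[(U3)] The graded endomorphism algebras of $\sF^\gamma1_\nu$ and $\sE^\gamma1_\nu$ are spanned by products of elements of the image of $R(\gamma)$ with elements of $\END(1_\nu)$ \cite[\S3.2]{KL3}, \cite{We}.
\end{enumerate}

\subsection{Homogeneous prime ideals of $U_q^-[w]$}
Put $V_u^-(\la):=U_q^-(\g)v_{u\la}$. For $\xi\in V(\la)^\circ$, define $\phi_w(\xi)\in K(\cC)$ by
\begin{equation}\label{phi}
\phi_w(\xi)(f_{i_1}\cdots f_{i_n}):=\xi(e_{i_n}\cdots e_{i_1}v_{w\la}).
\end{equation}
This is the element $\langle c_{\xi,v_{w\la}}\otimes\mathrm{id},\mathcal R\rangle^*$ of \cite[\S8.2]{VY}, by the formula for the quasi-$R$-matrix $\mathcal R$ given there.

\begin{theorem}[Yakimov \cite{Y1,Y2}; see {\cite[\S\S2.4--2.5]{LY}} for Kac--Moody algebras]\label{Hprimes}
The algebra $U_q^-[w]$ is noetherian and contains the elements $\phi_w(\xi)$. Its homogeneous prime ideals are
\[
I_w(u)=\{\phi_w(\xi)\mid \la\in P_+,\ \xi\in V(\la)^\circ,\ \xi\perp V_u^-(\la)\},\qquad u\le w.
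\]
They are completely prime, $I_w(u)\subseteq I_w(v)$ if and only if $u\le v$, and $\phi_w(\xi_{u\la})\notin I_w(u)$.
\end{theorem}

In particular, $I_w(w)$ is the augmentation ideal. Since also $1=\phi_w(\xi_{w\la})$, every homogeneous element of $U_q^-[w]$ has the form $\phi_w(\xi)$.

\section{Categorifying Richardson varieties over any field}\label{Rich}
In this section we prove parts (1) and (2) of the Main Theorem and attach a normal object to each prime. We also reduce part (4) to part (3).

\subsection{Fullness at extremal weights}
\begin{proposition}\label{full}
Let $\mu\in W\la$, and let $X,Y$ be parallel 1-morphisms of $\cU$ with source $\mu$. Every homogeneous map $XM_\mu\to YM_\mu$ is induced by a 2-morphism $X\to Y$.
\end{proposition}
\begin{proof}
By adjunction it suffices to treat $X=1_\mu$. The class of $Y$ for which the claim then holds is closed under shifts, direct sums and retracts.

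Let $\mu=\la$. By (U1) we may assume that $Y$ is a monomial with all the $\sE_j$ to the right of all the $\sF_j$. Then either $Y=1_\la$ or $YM_\la=0$, and the claim is clear.

Now assume the proposition for $\mu$, and let $\mu'=s_i\mu$ with $n=\langle h_i,\mu\rangle>0$. Every extremal weight is reached by such steps. Put $G=\sF_i^{(n)}1_\mu$ and $G'=\sE_i^{(n)}1_{\mu'}$. By (U2) there are 2-morphisms $\iota\colon1_{\mu'}\to GG'$ and $\pi\colon GG'\to1_{\mu'}$ with $\pi\iota=\mathrm{id}$.

The objects of $\cV_{\mu'}$ are sums of shifts of $M_{\mu'}$, and $\END(M_{\mu'})=\kk$. So a map $M_{\mu'}\to YM_{\mu'}$ is the same as a natural transformation $\theta\colon\mathrm{id}\to Y$ on $\cV_{\mu'}$, and likewise for $\mu$. By assumption, $G'\theta G$ is induced by a 2-morphism. Hence so is
\[
\theta=(\pi Y\pi)\,(GG'\theta\, GG')\,(\iota\,\iota).\qedhere
\]
\end{proof}

\begin{corollary}\label{bases}
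Let $\la\in P_+$ and $\mu\in W\la$.
\begin{enumerate}
\item The nonzero vectors among the $bv_\mu$, $b\in\mathbf B$, are, up to powers of $q$, pairwise distinct members of the basis of indecomposable projectives of $V(\la)$.
\item If $N$ is a simple $R^\la(\be)$-module, then either $\phi_w([N])=0$ or $\phi_w([N])\doteq[L]$ for a simple module $L$.
\end{enumerate}
\end{corollary}
\begin{proof}
The algebra $\END(1_\mu)$ acts on $M_\mu$ by scalars. By Proposition \ref{full} and (U3), $R(\gamma)$ therefore maps onto the endomorphism algebras of the projective modules $\sF^\gamma M_\mu$ and $\sE^\gamma M_\mu$.

(1) The vector $bv_\mu$ is the class of the summand of $\sF^\gamma M_\mu$ cut out by the primitive idempotent attached to $b$. Under a surjection, a primitive idempotent becomes primitive or zero, and inequivalent ones with nonzero images stay inequivalent.

(2) We may assume that $\gamma:=\la-w\la-\be$ lies in $Q_+$. Let $L$ be the multiplicity space of $N$ in the head of $\sE^\gamma M_{w\la}$. It is zero or simple over $\END(\sE^\gamma M_{w\la})$, hence over $R(\gamma)$. The graded dimension of $e(i_1,\dots,i_n)L$ is the multiplicity of the projective cover of $N$ in $\sE_{i_n}\cdots\sE_{i_1}M_{w\la}$. This equals $q^c[N](e_{i_n}\cdots e_{i_1}v_{w\la})$, where $c$ depends only on $\la$, $w$ and $\be$. Now compare with \eqref{phi}.
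\end{proof}

\subsection{Proof of parts (1) and (2) of the Main Theorem}
By Corollary \ref{bases}(1), the annihilator of $V_u^-(\la)$ in $V(\la)^\circ$ is spanned by classes of simple $R^\la$-modules. By Corollary \ref{bases}(2), $I_w(u)$ is then spanned by classes of simple modules of $\cC_w$. Let $\cI_w(u)$ be the Serre subcategory generated by these modules and their shifts. A module $M$ lies in it if and only if $[M]\in I_w(u)$, so it is a completely prime ideal. The simple objects of the quotient are the remaining simple modules, which gives the formula for $K_0$. This proves (1).

The map $\cT\mapsto K(\cT)$ embeds the Serre ideals of $\cC_w$ into the homogeneous ideals of the noetherian algebra $U_q^-[w]$. Hence Serre ideals satisfy the ascending chain condition. A proper homogeneous ideal contains a product of homogeneous primes lying over it. So for each proper Serre ideal $\cT$ there are $u_1,\dots,u_r\le w$ with
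\begin{equation}\label{product}
\cI_w(u_1)\circ\cdots\circ\cI_w(u_r)\subseteq\cT\subseteq\cI_w(u_1)\cap\dots\cap\cI_w(u_r).
\end{equation}
A prime ideal of $\cC_w$ is Serre by Proposition \ref{semiprime}, so by \eqref{product} it equals some $\cI_w(u_j)$. With Theorem \ref{Hprimes}, this proves (2). \qed

\subsection{Normal objects}
\begin{definition}
Let $\cS$ be a Serre ideal of $\cC_w$. A simple module $d\notin\cS$ is \emph{normal modulo $\cS$} if, for every simple $L\in\cC_w$ not in $\cS$, the module $d\circ L$ has exactly one composition factor outside $\cS$, counted with multiplicity.
\end{definition}

Fix a regular $\rho\in P_+$. For $u\le w$, let $d_u$ be the simple module with $[d_u]\doteq\phi_w(\xi_{u\rho})$.

\begin{proposition}\label{du}
The module $d_u$ is normal modulo $\cI_w(u)$. It lies in $\cI_w(v)$ for $u<v\le w$, and every Serre ideal properly containing $\cI_w(u)$ contains a power of $d_u$.
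\end{proposition}
\begin{proof}
For $v>u$, the weight $u\rho$ does not occur in $V_v^-(\rho)$, so $d_u\in\cI_w(v)$. The last claim then follows from \eqref{product}.

Let $L\notin\cI_w(u)$ be simple. By Corollary \ref{bases}(2) and the remark after Theorem \ref{Hprimes}, we have $[L]\doteq\phi_w([N])$ for some $\la$ and some simple $R^\la$-module $N$. The functional $[N]$ does not vanish on $V_u^-(\la)$.

To count composition factors we set $q=1$. By Corollary \ref{bases}(1), there is $b_0\in\mathbf B$ with $[N](bv_{u\la})=\delta_{b,b_0}$ for all $b\in\mathbf B$. Let $\eta$ be the restriction of $\xi_{u\rho}\otimes[N]$ to $V(\rho+\la)\subseteq V(\rho)\otimes V(\la)$. Then $[d_u][L]=\phi_w(\eta)$, and
\[
\eta(bv_{u(\rho+\la)})=(\xi_{u\rho}\otimes[N])\big(b(v_{u\rho}\otimes v_{u\la})\big)=[N](bv_{u\la})=\delta_{b,b_0}.
\]
By Corollary \ref{bases}(1) again, $\eta$ is the class of one simple module plus a combination of classes of simple modules that vanish on $V_u^-(\rho+\la)$. So $d_u\circ L$ has at most one composition factor outside $\cI_w(u)$. It has at least one by complete primeness.
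\end{proof}

\begin{lemma}\label{normal}
Let $d$ be normal modulo $\cS$, and let $\bJ\supseteq\cS$ be a thick ideal of $D^b(\cC_w)$.
\begin{enumerate}
\item If $d^N\in\bJ$, then $\bJ_-\supsetneq\cS$.
\item If $\bJ$ is prime, $\bJ_-=\cS$ and $d^N\circ X\in\bJ$, then $X\in\bJ$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L\notin\cS$ be simple. By \eqref{comm}, $d^N\circ L$ and $L\circ d^N$ have the same unique composition factor $L'$ outside $\cS$. So for every complex $X$,
\[
d^N\circ L\circ X\in\bJ\iff L'\circ X\in\bJ\iff L\circ d^N\circ X\in\bJ.
\]
(1) The Serre subcategory generated by $\cS$ and $d^N\circ\cC_w$ is an ideal by \eqref{comm}, and it is larger than $\cS$. Its simple objects lie in $\bJ$, as one sees by taking $X=\mathbf 1$.

(2) We get $d^N\circ L\circ X\in\bJ$ for all simple $L$, hence $d^N\circ D^b(\cC_w)\circ X\subseteq\bJ$. By (1), $d^N\notin\bJ$.
\end{proof}

\begin{proposition}\label{nil}
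Suppose that every prime of $D^b(\cC_w)$ has the form $D(\cI_w(u))$. Let $\bJ$ be a thick ideal of $D^b(\cC_w)$.
\begin{enumerate}
\item If $\bJ\supsetneq D(\cI_w(u))$, then $\bJ$ contains a power of $d_u$, and $\bJ_-\supsetneq\cI_w(u)$.
\item There is an $m$ such that all products of $m$ objects of $\bJ_+$ lie in $\bJ$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) If $\bJ$ contains no power of $d_u$, then it lies in a prime that does not contain $d_u$. This prime is $D(\cI_w(v))$ with $v>u$, contradicting Proposition \ref{du}. The second claim follows from Lemma \ref{normal}(1).

(2) We use noetherian induction on $\bJ_-$, and may assume that $\bJ$ is proper. Choose $u_1,\dots,u_r$ as in \eqref{product} for $\cT=\bJ_-$. Let $\bJ_j$ be the thick subcategory generated by $\bJ$ and $\cI_w(u_j)$. It is an ideal, and $\bJ_1\circ\cdots\circ\bJ_r\subseteq\bJ$. So it suffices to show that each $\bJ_j$ contains a power of $\bJ_+$. If $\bJ_j=D(\cI_w(u_j))$, then it contains $\bJ_+$ itself. Otherwise $(\bJ_j)_-\supsetneq\bJ_-$ by (1), and by induction $\bJ_j$ contains a power of $(\bJ_j)_+\supseteq\bJ_+$.
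\end{proof}

\section{The category $\cC_w$ as a skew polynomial extension}\label{skew}
Throughout this section, $w\neq1$ and $i$ is an index with $s_iw<w$. We construct the categorical analogs of the degree, the skew derivation, and the Cauchon map of a skew polynomial ring.

\subsection{The degree and the coefficient category}\label{degree}
Write $\cD:=\cC_w$. Let $x\in\cD$ be the simple $R(\al_i)$-module, and let $\hat x:=R(\al_i)=\kk[z]$. For an $R(\be)$-module $M$ put $EM:=e(\be-\al_i,\al_i)M$. The functor $E$ preserves $\cD$. The \emph{degree} of $M\ne0$ is $\ep(M):=\max\{k\mid E^kM\ne0\}$. Let $\ep'(M)$ be defined in the same way using the first strand in place of the last one. Both functions are additive on products. Put $\cD_0:=\{M\in\cD\mid EM=0\}$.

We recall the following from \cite[\S3.2]{KL1}. For $L$ simple, $L\circ x^a$ has a simple head $L\hd x^a$, which is also the socle of $x^a\circ L$. It has degree $\ep(L)+a$ and multiplicity one, and all other composition factors have smaller degree. The simple modules of degree $a$ in $\cD$ are the $Y\hd x^a$ with $Y\in\cD_0$ simple, and $E^{(a)}(Y\hd x^a)\cong Y$. Hence the simple modules of degree $\le a$ span the subspace
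\[
K(\cD)_{\le a}=\bigoplus_{b\le a}K(\cD_0)[x]^b.
\]

\begin{theorem}[Kashiwara--Kim--Oh--Park \cite{KKOP4} and Murata \cite{Mu}]\label{reflection}
For every symmetrizable $\g$, there is an equivalence from the subcategory $\{\ep'=0\}$ of $\cC$ to the subcategory $\{\ep=0\}$ which is monoidal up to grading shifts and categorifies Lusztig's symmetry $T_i$.
\end{theorem}

The symmetric case goes back to Kato \cite{Kato}. Since $K(\cD_0)=T_i(U_q^-[s_iw])$, the equivalence identifies $\cC_{s_iw}$ with $\cD_0$, and thereby identifies the ideals of these categories and of their derived categories. This is our only use of the theorem.

\subsection{Commutator functors}
We say that $M$ has \emph{right level $n$} if the $n$-th power of the dot on the last strand kills $EM$. \emph{Left level $n$} is defined symmetrically. Every module has both levels $n$ for large $n$. A module of right level $n$ has $\ep\le n$, and a simple module $L$ has right level $\ep(L)$ \cite{LV}. The same holds for left levels and $\ep'$.

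An $R(\be)$-module $M$ of right level $n$ is an $R^\la$-module for a suitable $\la$ with $\langle h_i,\la\rangle=n$. Put $\delta_nM:=\sF_iM$. By \cite[\S4]{KK}, $\delta_n$ is an exact functor on modules of right level $n$, it does not depend on the choice of $\la$, and there is a functorial $\kk[z]$-linear exact sequence
\begin{equation}\label{KKseq}
0\to q^{(\al_i,\,n\al_i-\be)}M\circ\hat x\to\hat x\circ M\to\delta_nM\to0.
\end{equation}
Therefore, with $q_i^2=q^{(\al_i,\al_i)}$,
\begin{equation}\label{KKclass}
(1-q_i^2)[\delta_nM]=[x][M]-q^{(\al_i,\,n\al_i-\be)}[M][x].
\end{equation}
Reversing the order of the strands gives an exact functor $F_n$ on modules of left level $n$, with exact sequences $0\to\hat x\circ M\to M\circ\hat x\to F_nM\to0$. The functors $\delta_n$ and $F_n$ preserve $\cD$ and each of its Serre ideals. The functor $\delta:=\delta_0$ preserves $\cD_0$, and by \eqref{KKclass} it induces a skew derivation of $K_0(\cD_0)$, which is a derivation at $q=1$.

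\begin{lemma}\label{commutator}
If $X$ is a bounded complex in $\cD$ with terms of right level $n$, then $\delta_nX$ lies in the thick subcategory of $D^b(\cD)$ generated by the shifts of $x\circ X$ and $X\circ x$. The same holds for left level $n$ and $F_nX$.
\end{lemma}
\begin{proof}
By \eqref{KKseq}, $A:=X\circ\hat x$ is a subcomplex of $B:=\hat x\circ X$ with $B/A=\delta_nX$. Since $B/A$ is finite dimensional, $z^NB\subseteq A$ for some $N$. Consider the natural maps of complexes in $\cD$
\[
\mathrm{cone}(A/z^NA\to B/z^NA)\to\mathrm{cone}(A/z^NA\to B/z^NB)\to B/A.
\]
Their composite is a quasi-isomorphism, so $B/A$ is a direct summand of the middle term in $D^b(\cD)$. The complexes $A/z^NA$ and $B/z^NB$ are filtered by shifts of $X\circ x$ and $x\circ X$. The case of $F_n$ is symmetric.
\end{proof}

\begin{lemma}\label{Rmatrix}
For $L$ simple of degree $a$, there is an exact sequence
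\[
0\to L\hd x\to x\circ L\to\delta_aL/z\delta_aL\to0.
\]
\end{lemma}
\begin{proof}
Reduce \eqref{KKseq} modulo $z$. The kernel of the surjection is a quotient of $L\circ x$, and it is nonzero because $\ep(\delta_aL)\le a$. Its head and its socle are both $L\hd x$, which has multiplicity one. So the kernel is simple.
\end{proof}

\begin{lemma}\label{extension}
Let $\cT_0$ be a Serre ideal of $\cD_0$ with $\delta\cT_0\subseteq\cT_0$. Let $\cT$ be the Serre subcategory generated by the modules $Y\hd x^a$, with $Y\in\cT_0$ simple and $a\ge0$. Then $\cT$ is an ideal of $\cD$. For every $m$, a product of $m$ objects of $\cT$ lies in the thick subcategory generated by the modules $Y_1\circ\cdots\circ Y_m\circ x^a$ with $Y_j\in\cT_0$.
\end{lemma}
\begin{proof}
By \eqref{KKclass}, $T:=\bigoplus_aK(\cT_0)[x]^a$ is a two-sided ideal of $K(\cD)$. We show by induction on $a$ that $T\cap K(\cD)_{\le a}$ is spanned by the classes $[Y\hd x^b]$ with $Y\in\cT_0$ and $b\le a$. This is clear for $a=0$.

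Assume it for $a$, and let $L=Y\hd x^a$ with $Y\in\cT_0$. By \eqref{KKclass}, $[\delta_aL]\in T\cap K(\cD)_{\le a}$, so all composition factors of $\delta_aL$ have their classes in $T$. By Lemma \ref{Rmatrix}, $[L\hd x]\in T$. As $[L\hd x]\doteq[Y][x]^{a+1}$ modulo $K(\cD)_{\le a}$, the claim follows for $a+1$.

Thus $K(\cT)=T$, and $\cT$ is an ideal. The composition factors of $Y\circ x^a$ other than $Y\hd x^a$ lie in $\cT$ and have smaller degree. By induction on the degree, $\cT\subseteq\thick(\cT_0\circ x^a\mid a\ge0)$, which is the case $m=1$. Since $x^a\circ\cT\subseteq\cT$, we get $\cT\circ\cT\subseteq\thick(\cT_0\circ\cT)$, and the general case follows by iteration.
\end{proof}

\subsection{Deleting the derivation}
The functors $E$ and $F_n$ define an $\mathfrak{sl}_2$-categorification on the modules of left level $n$ in $\cD$, in which an $R(\be)$-module has weight $n-\langle h_i,\be\rangle$ \cite{KK}. We use two standard consequences \cite[\S5]{CR}. First, for a simple $R(\be)$-module $L$ of left level $n$,
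\begin{equation}\label{string}
\max\{k\mid F_n^kL\ne0\}=\ep(L)+n-\langle h_i,\be\rangle.
\end{equation}
Second, for $m\ge0$ the functor $F_n^{(m)}$ is an equivalence from the modules of weight $m$ killed by $E$ to the modules of weight $-m$ killed by $F_n$, with inverse $E^{(m)}$.

For $Y\in\cD_0$ of left level $n$ and weight $m$, put $\Theta_nY:=F_n^{(m)}Y$. The functor $\Theta_n$ is exact and preserves simplicity.

\begin{lemma}\label{Theta}
There are functorial isomorphisms $\Theta_nY\circ\Theta_{n'}Y'\cong\Theta_{n+n'}(Y\circ Y')$. In particular, $\Theta_nY\circ x\cong\Theta_{n+1}Y\cong x\circ\Theta_nY$.
\end{lemma}
\begin{proof}
Let $Z=\Theta_nY$ and $Z'=\Theta_{n'}Y'$ have weights $-m$ and $-m'$. By \eqref{string} their degrees are $m$ and $m'$. The Mackey filtration shows that $Z\circ Z'$ has left level $n+n'$. It has weight $-m-m'$ and degree $m+m'$, so $F_{n+n'}$ kills it by \eqref{string}.

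When $Z\circ Z'$ is restricted along its last $m+m'$ strands, all colored $i$, only one term of the Mackey filtration survives. Under the Morita equivalences between nil Hecke algebras and their centers, induction from $R(m\al_i)\otimes R(m'\al_i)$ to $R((m+m')\al_i)$ becomes restriction of scalars. This gives a functorial isomorphism
\[
E^{(m+m')}(Z\circ Z')\cong E^{(m)}Z\circ E^{(m')}Z'\cong Y\circ Y',
\]
cf.\ \cite[\S10.1]{KKKO}. Now apply the inverse equivalence. For the last claim, note that $\Theta_1\mathbf 1=x$.
\end{proof}

Call a simple module \emph{$x$-central} if it has the form $\Theta_nY$. By Lemma \ref{Theta}, its products with $x$ on either side are again simple and $x$-central.

\begin{lemma}\label{central}
For $M\in\cD$ and large $k$, all composition factors of $M\circ x^k$ are $x$-central.
\end{lemma}
\begin{proof}
For a simple $R(\be)$-module $L$, put $n=\ep'(L)$ and $\mathfrak d(L):=\ep(L)+n-\langle h_i,\be\rangle$. By \eqref{string}, $\mathfrak d(L)\ge0$, and if $\mathfrak d(L)=0$, then $L$ is $x$-central. If $\mathfrak d(L)>0$, then $F_nL/zF_nL$ is a nonzero quotient of $L\circ x$, so $\ep'(L\hd x)\le n$. Every other composition factor of $L\circ x$ has $\ep\le\ep(L)$ and $\ep'\le n+1$. Hence all composition factors of $L\circ x$ have $\mathfrak d<\mathfrak d(L)$, and the lemma follows by induction on $\mathfrak d$.
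\end{proof}

\begin{lemma}\label{top}
Let $M\in\cD$ have degree $\le a$. For large $N$, the module $x^N\circ M$ has a submodule $M'$ such that all composition factors of $M'$ have degree $a+N$, and all those of the quotient have smaller degree.
\end{lemma}
\begin{proof}
We use induction on the number $t$ of composition factors of $M$ of degree $a$. Note that $x^k\circ M$ has exactly $t$ factors of degree $a+k$. For $t=0$ take $M'=0$.

If $t>0$, choose a simple submodule $Y\boxtimes x^a$ of the restriction of $M$ along its last $a$ strands. Then $Y\in\cD_0$, and adjunction gives a nonzero map $g\colon Y\circ x^a\to M$, whose image has degree $a$. Choose $k$ such that the submodule $Y\hd x^k$ of $x^k\circ Y$ is $x$-central. Then $L:=(Y\hd x^k)\circ x^a$ is an $x$-central simple submodule of $x^k\circ Y\circ x^a$, and it is the only composition factor of degree $a+k$. The image of $x^k\circ g$ has degree $a+k$, so $L$ embeds in $x^k\circ M$.

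Apply the inductive hypothesis to $(x^k\circ M)/L$, with exponent $N'$. Let $M'$ be the preimage in $x^{N'+k}\circ M$ of the resulting submodule. It has the required property because $x^{N'}\circ L$ is simple of degree $a+k+N'$.
\end{proof}

\section{The Balmer spectrum of $D^b(\cC_w)$}
This section completes the proof of the Main Theorem. The ideals $D(\cI_w(u))$ are completely prime by \S\ref{derived}, and they are ordered by the Bruhat order. So parts (3) and (4) follow from Proposition \ref{nil}(2) and the next result.

\begin{theorem}\label{Balmer}
Every prime ideal of $D^b(\cC_w)$ equals $D(\cI_w(u))$ for some $u\le w$.
\end{theorem}

We argue by induction on the length of $w$. The category $\cC_1$ is that of graded vector spaces, for which the theorem is clear. Let $w\ne1$, and keep the notation of Section \ref{skew}. By Theorem \ref{reflection} and the inductive hypothesis, both conclusions of Proposition \ref{nil} hold for $\cD_0$.

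Let $\bP$ be a prime of $D^b(\cD)$. By part (2) of the Main Theorem, the prime Serre ideal $\cS:=\bP_-$ equals $\cI_w(u)$ for some $u\le w$. We must show that $\bP\subseteq D(\cS)$. Put $d:=d_u$ and $\cS_0:=\cS\cap\cD_0$; the latter is a completely prime Serre ideal of $\cD_0$.

\subsection{Contraction to $\cD_0$}
\begin{lemma}\label{contraction}
A bounded complex with terms in $\cD_0$ that lies in $\bP$ has its cohomology in $\cS$.
\end{lemma}
\begin{proof}
These complexes form a thick ideal $\bP_0$ of $D^b(\cD_0)$, which is stable under $\delta$ by Lemma \ref{commutator}. Since $\delta$ is exact, $\cT_0:=(\bP_0)_+$ is stable under $\delta$ as well. By Proposition \ref{nil}(2) for $\cD_0$, a power of $\cT_0$ lies in $\bP_0$. Hence the same power of the Serre ideal $\cT$ of Lemma \ref{extension} lies in $\bP$. As $\bP$ is prime, $\cT\subseteq\bP$. So $\cT_0\subseteq\cT\subseteq\bP_-=\cS$.
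\end{proof}

By \eqref{phi}, the action of $E$ on $K(\cD)$ is given by
\begin{equation}\label{Ephi}
E\phi_w(\xi)=\phi_w(\xi e_i),
\end{equation}
where $\xi e_i$ denotes the functional $v\mapsto\xi(e_iv)$. We now distinguish two cases.

\subsection{Proof of Theorem \ref{Balmer} when $s_iu<u$}
We first show that
\begin{equation}\label{dx}
Ed=0\qquad\text{and}\qquad L:=d\hd x\in\cS.
\end{equation}
We have $m:=-\langle h_i,u\rho\rangle>0$, so $u\rho-\al_i$ is not a weight of $V(\rho)$. Thus $\xi_{u\rho}e_i=0$, and $Ed=0$ by \eqref{Ephi}. The functional $\eta:=\xi_{u\rho}f_i$ is supported on the weight $u\rho+\al_i$, so $y:=\phi_w(\eta)\in I_w(u)$. As $\eta e_i=[m]_{q_i}\xi_{u\rho}$, the element $Ey$ is a nonzero multiple of $[d]$, and $E^2y=0$. By \S\ref{degree}, the expansion of $y$ in simple modules involves only degrees $\le1$, and $d\hd x$ occurs in it. Since $I_w(u)$ is spanned by simple modules, \eqref{dx} follows.

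For $M\in\cD$, let $\ell(M)$ be the number of composition factors outside $\cS$, and let $\overline M$ be the quotient of $M$ by its largest submodule in $\cS$. Normality of $d$ and \eqref{comm} give $\ell(M\circ d)=\ell(M)$.

\begin{lemma}\label{division}
If $N\ge\ell(EM)$, then $\overline{M\circ d^N}\in\cD_0$.
\end{lemma}
\begin{proof}
We use induction on $\ell(EM)$, and may replace $M$ by $\overline M$. If $EM=0$, there is nothing to prove. Otherwise choose a simple submodule $Y\subseteq EM$ killed by the last dot. It gives a nonzero map $Y\circ x\to M$, so $Y\notin\cS$. Let $M_1$ be the cokernel of
\begin{equation}\label{cancel}
Y\circ L\hookrightarrow Y\circ x\circ d\to M\circ d.
\end{equation}

Since $Ed=0$, the Mackey filtration reduces to an isomorphism $EM\circ d\to E(M\circ d)$. It sends $v\boxtimes v'$ to $\tau(v\boxtimes v')$, where $\tau$ carries the last strand of $M$ across all strands of $d$. The module $(x\circ d)/L$ is killed by $E$, so $L$ contains the vectors $\tau(1\boxtimes v')$. Hence the image of \eqref{cancel} contains $\tau(v\boxtimes v')$ for all $v\in Y$ and $v'\in d$. It follows that $EM_1$ is a quotient of $(EM/Y)\circ d$, so $\ell(EM_1)<\ell(EM)$.

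Finally, $Y\circ L\in\cS$ by \eqref{dx}, so $\overline{M\circ d^N}=\overline{M_1\circ d^{N-1}}$. The inductive hypothesis applies to $M_1$.
\end{proof}

Now let $X\in\bP$. Apply the functor $M\mapsto\overline M$ termwise to $X\circ d^N$, for $N$ large. The result is a complex with terms in $\cD_0$. It is the quotient of $X\circ d^N$ by a subcomplex with terms in $\cS$, so it lies in $\bP$. By Lemma \ref{contraction}, it lies in $D(\cS)$. Hence $X\circ d^N\in D(\cS)$, and $X\in D(\cS)$ by complete primeness. \qed

\subsection{Proof of Theorem \ref{Balmer} when $s_iu>u$}
In this case $e_iv_{u\la}=0$, so each $V_u^-(\la)$ is stable under $e_i$. By \eqref{Ephi},
\begin{equation}\label{Estable}
E\cS\subseteq\cS.
\end{equation}
Consequently $x\notin\cS$, and a simple module $L$ lies in $\cS$ if and only if $L\hd x^a$ does. Suppose that $\bP\not\subseteq D(\cS)$. We derive a contradiction in four steps.

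\smallskip
\emph{Step 1: a complex whose top degree is seen in cohomology.}
Consider bounded complexes $X$ of $R(\be)$-modules, for varying $\be$, that lie in $\bP$ but not in $D(\cS)$. Let $a$ be the largest degree of a term of $X$. Let $b\le a$ be the largest degree of a composition factor of $H^*(X)$ outside $\cS$. Choose $X$ with $a-b$ minimal. We claim that $a=b$.

Suppose that $a>b$. For large $N$, the submodules of Lemma \ref{top} form a subcomplex $X'\subseteq x^N\circ X$, because they have no composition factor in common with the quotients. Let $X''$ be the quotient complex. For the same reason the connecting maps $H^{j-1}(X'')\to H^j(X')$ vanish, so $H^*(X')\subseteq x^N\circ H^*(X)$. The composition factors of $x^N\circ H^*(X)$ outside $\cS$ have degrees $\le b+N$, and this bound is attained. Those of $H^*(X')$ all have degree $a+N$, so $X'\in D(\cS)$. Thus $X''\in\bP$, its terms have degree $<a+N$, and $H^*(X'')$ has a composition factor outside $\cS$ of degree $b+N$. This contradicts the choice of $X$.

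\smallskip
\emph{Step 2: passage to $\cD_0$.}
Let $\bJ$ consist of the $Y\in D^b(\cD_0)$ such that $\Theta_nY\in\bP$ for all large $n$. Any finite diagram of bounded complexes has left level $n$ for large $n$, and $\Theta_n$ is exact, so $\bJ$ is a thick subcategory. By Lemma \ref{Theta} it is an ideal, and $Y\in\bJ$ as soon as $\Theta_nY\in\bP$ for one $n$. It contains $\cS_0$, since $F_n$ preserves $\cS$.

Take $X$ from Step 1, and choose $n$ such that its terms have left level $n$. Put $p:=a+n-\langle h_i,\be\rangle$ and $Z:=F_n^pX$. By Lemma \ref{commutator}, $Z\in\bP$. By \eqref{string}, $F_n$ kills every term of $Z$. So $Z\cong\Theta_nY$ for a complex $Y$ with terms in $\cD_0$, and $Y\in\bJ$.

Let $L\notin\cS$ be a composition factor of $H^*(X)$ of degree $a$. By \eqref{string}, $F_n^pL\neq0$, so $L$ embeds in $E^pF_n^pL$ by adjunction. Then $F_n^pL\notin\cS$ by \eqref{Estable}. As $F_n^pL$ is a subquotient of $H^*(Z)$, we get $Z\notin D(\cS)$, and hence $Y\notin D(\cS_0)$. Proposition \ref{nil}(1) for $\cD_0$ now gives $\bJ_-\supsetneq\cS_0$.

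\smallskip
\emph{Step 3: $\bP$ contains a power of $x$.}
Let $\cT$ consist of the $M\in\cD$ such that, for large $k$, every composition factor of $M\circ x^k$ has the form $\Theta_nY$ with $Y\in\bJ_-$. This is a Serre subcategory. For $M\in\cT$ and $M'\in\cD$, the modules $M'\circ M\circ x^{k+k'}$ and $M\circ M'\circ x^{k+k'}$ have the same composition factors as $(M'\circ x^{k'})\circ(M\circ x^k)$. So $\cT$ is an ideal, by Lemmas \ref{Theta} and \ref{central}.

By \eqref{Estable}, $\Theta_nY\in\cS$ implies $Y\in\cS_0$. This shows both that $\cT\supseteq\cS$ and, since $\bJ_-\supsetneq\cS_0$, that $\cT\neq\cS$. By Proposition \ref{du}, $d^N\in\cT$ for some $N$. For $Y\in\bJ_-$ we have $\Theta_nY\circ x^k\cong\Theta_{n+k}Y\in\bP$ when $k$ is large. Therefore $d^N\circ x^k\in\bP$ for some $k\ge1$, and Lemma \ref{normal}(2) gives $x^k\in\bP$.

\smallskip
\emph{Step 4: $x$ is normal modulo $\cS$.}
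Let $Y\in\cD_0$. By Lemma \ref{commutator}, $\delta^{2k}Y$ lies in the thick subcategory generated by the shifts of the modules $x^j\circ Y\circ x^{2k-j}$, all of which belong to $\bP$. So $\delta^{2k}Y\in\cS$ by Lemma \ref{contraction}. Apply this to $Y^{2k}$ in place of $Y$. By the Leibniz rule at $q=1$, every composition factor of $(\delta Y)^{2k}$ occurs, up to a shift, in $\delta^{2k}(Y^{2k})$. Hence $(\delta Y)^{2k}\in\cS$, and $\delta Y\in\cS$ by complete primeness.

Now let $Y\in\cD_0$ be a simple $R(\gamma)$-module, put $L_a:=Y\hd x^a$, and compute modulo $I_w(u)$. By \eqref{KKclass}, $[x][Y]=q^{-(\al_i,\gamma)}[Y][x]$. Suppose that $[L_a]\doteq[Y][x]^a$, as is the case for $a=0$. Then \eqref{KKclass}, with $n=a$ and $\be=\gamma+a\al_i$, gives $[\delta_aL_a]=0$. So $\delta_aL_a\in\cS$. By Lemma \ref{Rmatrix}, $(x\circ L_a)/L_{a+1}\in\cS$, and therefore $[L_{a+1}]\doteq[Y][x]^{a+1}$. By induction, $(x\circ L_a)/L_{a+1}\in\cS$ for all $a$. Every simple module of $\cD$ is some $L_a$, so $x$ is normal modulo $\cS$.

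\smallskip
Steps 3 and 4 and Lemma \ref{normal}(1) give $\bP_-\supsetneq\cS$, which is absurd. This finishes the proof of Theorem \ref{Balmer} and of the Main Theorem. \qed

\subsection{Supports and semiprime ideals}
For $X\in D^b(\cC_w)$, put
\[
\supp X:=\{u\le w\mid X\notin D(\cI_w(u))\}.
\]
These sets form a basis of closed sets for the topology of $\Spc D^b(\cC_w)$ \cite{NVY}.

\begin{corollary}
We have $\supp(X\circ Y)=\supp X\cap\supp Y$. The closed subsets of $\Spc D^b(\cC_w)$ are the lower subsets $\Omega$ of $W^{\le w}$. The map
\[
\Omega\mapsto\bJ_\Omega:=\{X\mid\supp X\subseteq\Omega\}
\]
is a bijection from these subsets to the semiprime thick ideals of $D^b(\cC_w)$, the whole category included.
\end{corollary}
\begin{proof}
The formula expresses complete primeness. Supports are lower sets, and the intersections of primes are exactly the ideals $\bJ_\Omega=\bigcap_{v\notin\Omega}D(\cI_w(v))$. If $u\in\Omega$, then $\bJ_\Omega\not\subseteq D(\cI_w(u))$, for otherwise primeness would give $v\le u$ for some $v\notin\Omega$. So $\Omega$ is the support of an object of $\bJ_\Omega$, and $\bJ_\Omega$ determines $\Omega$.
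\end{proof}

\begin{example}\label{ex}
Let $\g=\mathfrak{sl}_3$, let $w$ be the longest element, and let $X$ be the convolution product of the simple modules of $R(\al_1)$ and $R(\al_2)$, in this order. The crossing $e(1,2)X\to e(2,1)X$ is bijective. Hence the crossing is a quasi-isomorphism on every complex of $R(\al_1+\al_2)$-modules in the thick ideal generated by $X$. The two composition factors of $X$ are one-dimensional, so neither of them lies in this ideal. Thus not every thick ideal has the form $D(\cS)$, and $m=1$ fails in part (4) of the Main Theorem.
\end{example}

For $\g$ of infinite type, the whole category $\cC$ is not of the form $\cC_w$ and its Grothendieck ring is not covered by Theorem \ref{Hprimes}. Our results do not determine $\Spec(\cC)$ or $\Spc D^b(\cC)$ in that case.

\end{document}
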